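\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{algorithmicx}
\usepackage{algpseudocode}
\usepackage[letterpaper, margin=1in]{geometry}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\poly}{\mathsf{poly}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\wdeg}{wdeg}

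\begin{document}
\title{Decoding Reed-Muller codes over product sets up to capacity\\ in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Reed-Muller codes over an arbitrary product set $S^m$, in any finite field, can be decoded from random errors up to Shannon capacity in subexponential time. For fixed $m$ and $\epsilon>0$, we decode the code of length $N=|S|^m$ and rate $R$ from a $1-R-\epsilon$ fraction of random errors in $2^{O(N^{1-1/m})}$ field operations. The output is exactly the transmitted codeword if the code has constant relative distance, and for every degree it is correct in all but an $\epsilon$ fraction of the positions. As far as we know, no $2^{o(N)}$ time decoder was available at this noise level, even for bivariate polynomials on the whole plane $\F_q^2$.

The method also applies to evaluation sets with no structure. It recovers a polynomial whenever the uncorrupted points robustly determine polynomials of slightly higher degree. The main tool is an algebraic certificate that a random word agrees with no codeword in more than an $R+\epsilon$ fraction of the positions.
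\end{abstract}

\section{Introduction}

A polynomial of low degree can be recovered from a table of its values even when many entries are wrong. For univariate polynomials, the minimum distance of the resulting code essentially tells us how many wrong entries are too many. For multivariate polynomials this is true of adversarial errors, but random errors leave the polynomial determined far beyond the minimum distance. This paper is about finding the polynomial in that range.

Let $\F$ be a finite field with $q$ elements, let $S\subseteq\F$ have size $n$, and let $N=n^m$. The Reed-Muller code of degree $d$ over $S^m$ is
$$\calC=\{\langle P(\ba)\rangle_{\ba\in S^m}\mid P\in\F[X_1,\ldots,X_m],\ \deg(P)\le d\}.$$
We think of $m$ as fixed and $n$ as growing. If $d=\alpha n$ with $\alpha<1$, then the relative distance and the rate of $\calC$ are
$$\delta_\calC=1-\alpha\qquad\text{and}\qquad R=\frac{\alpha^m}{m!}+o(1).$$
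Kim and Kopparty made the distance bound algorithmic for every $S$.

\begin{theorem}[\cite{KK}]\label{thm:KK}
Let $d<n$. Given $r:S^m\to\F$ that differs from a codeword of $\calC$ in fewer than $\frac12(1-\frac dn)N$ positions, one can find this codeword in time $\poly(N,\log q)$.
\end{theorem}

We consider the $q$-ary symmetric channel. Each symbol of a codeword is, independently with probability $p$, replaced by a uniformly random element of $\F$. If $p$ exceeds $1-R$ by a constant, then decoding is impossible: even a decoder that is told which positions were replaced is left with $q^{\Omega(N)}$ equally likely codewords. Decoding from every $p\le1-R-\epsilon$ is therefore called decoding {\em up to capacity}.

For $m\ge2$, capacity lies a long way beyond the minimum distance. When $m=2$ and $d=n/2$, Theorem~\ref{thm:KK} corrects a $1/4$ fraction of errors, the distance is $1/2$, and $1-R$ is about $7/8$. When $m=3$ and $d=0.9n$, the three numbers are $0.05$, $0.1$ and about $0.88$.

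\subsection{Our Results}

Our main theorem reaches capacity over every product set.

\begin{theorem}[Decoding up to capacity]\label{thm:main}
Fix $m\ge2$ and $\epsilon>0$. Let $\F,S,n,N$ be as above, let $d\ge0$ be any degree, and let $R$ be the rate of $\calC$. There is a randomized algorithm, running in time
$$2^{O(N^{1-1/m})}\cdot\polylog q,$$
with the following guarantee. Let $c\in\calC$, and let $r$ be obtained by sending $c$ through the symmetric channel with $p\le1-R-\epsilon$. Then with probability $1-2^{-\Omega(N)}$, the output of the algorithm on $r$
\begin{enumerate}
\item differs from $c$ in at most $\epsilon N$ positions, and
\item equals $c$, provided $d\le(1-\epsilon)n$.
\end{enumerate}
\end{theorem}

For bivariate codes the running time is $2^{O(\sqrt N)}$. Nothing is assumed about the characteristic of $\F$, and $S=\F$ is allowed.

The product structure plays no role in the main part of the algorithm. On an arbitrary set of evaluation points, and for an arbitrary set of error positions, errors with random values turn out to need essentially no more redundancy than erasures.

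\begin{theorem}[Arbitrary evaluation sets]\label{thm:general}
Fix $m\ge2$ and $\epsilon\in(0,1)$. Let $T\subseteq\F^m$ be any set of $N$ points, and let $d$ satisfy $\binom{d+m}{m}\ge\epsilon N$. There is a randomized algorithm, running in time $2^{O(N^{1-1/m})}\cdot\polylog q$, with the following guarantee.

Let $A\subseteq T$ be such that every nonzero polynomial of degree at most $(1+\epsilon)d$ is nonzero at more than $\epsilon N$ points of $A$. Let $\deg(P)\le d$, and let $r:T\to\F$ equal $P$ on $A$ and be independent and uniform elsewhere. Given $T$, $d$ and $r$, the algorithm finds $P$ with probability $1-2^{-\Omega(N)}$.
\end{theorem}

For example, if every nonzero polynomial of degree at most $(1+\epsilon)d$ is nonzero on a $\delta$ fraction of $T$, then the errors may occupy any set of fewer than $(\delta-\epsilon)N$ positions. The algorithm does not need to know why $T$ has this property.

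The running times above are subexponential and not polynomial, and the proofs need the {\em values} of the errors to be random. We do not know how to remove either restriction.

\subsection{Related work}

\paragraph{Worst-case errors:}
Besides Theorem~\ref{thm:KK} and its extension to multiplicity codes~\cite{BHKS}, there is the algorithm of Pellikaan and Wu~\cite{PW}, which list decodes up to the Johnson radius when $S=\F$ by reducing to the Guruswami-Sudan algorithm~\cite{GS}. List decoding cannot take us much past the minimum distance. Multiplying $d-\epsilon n$ distinct factors $X_1-b$, with $b\in S$, by an arbitrary polynomial of degree $\epsilon n$ gives $q^{\Omega(N)}$ codewords of relative weight at most $\delta_\calC+\epsilon$.

\paragraph{Random errors:}
Reed-Muller codes over the full space achieve capacity on erasure channels~\cite{KKMPSU}, and binary Reed-Muller codes do so on all symmetric channels~\cite{RP,AS}. For errors, these theorems concern optimal decoding and do not supply a fast algorithm. Saptharishi, Shpilka and Volk~\cite{SSV}, building on~\cite{ASW}, decode random errors beyond the minimum distance in polynomial time, by a method related to error-locating pairs~\cite{DK}. In our setting that approach is limited to a $\max_e\min(R_e,1-R_{d+e})$ fraction of errors, where $R_j$ is the rate in degree $j$. This is never more than $1/2$. For $m=2$ and $d\approx n$ it is $1/8$, while capacity allows $1/2$. Abbe, Sandon and Sprumont~\cite{ASS} reach capacity with fast decoding for a different family, the tensor Reed-Muller codes. For the codes of Theorem~\ref{thm:main}, at constant rate and close to capacity, the best algorithms we are aware of are the generic ones for linear codes, which take time $2^{\Theta(N)}$.

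\paragraph{Hidden derivatives ($m=1$):}
Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ} recently showed that Reed-Solomon codes over prime fields can be list decoded up to capacity in polynomial time; see also~\cite{Jer,HKS}. They interpolate a differential equation for the message polynomial, although the received word contains no derivatives, and then solve the equation. Our local interpolation condition is a vector-valued form of theirs, and the idea of restricting monomials by their total order of differentiation is also theirs. Applying their decoder to the lines of $S^m$ gives nothing beyond the minimum distance, because a typical line then has fewer than $d$ correct values.

\paragraph{General evaluation sets:}
Kopparty, Kumar and Sha~\cite{KKS} construct high rate multivariate polynomial codes on two special families of point sets, and decode them from half their distance. They point out that for $q=\omega(d)$ a random point set has $R+\delta=1-o(1)$, and they ask for explicit codes of this quality with efficient decoders. Theorem~\ref{thm:general} applies to the random point sets. It corrects random values in any $1-R-O(\epsilon)$ fraction of the positions, in subexponential time.

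\paragraph{From tests to decoders:}
The conversion of a distinguisher into a predictor goes back to Yao~\cite{Yao}, and it underlies the learning algorithms obtained from natural proofs in~\cite{CIKK}. Decoding by watching a proximity measure react to local changes is used in~\cite{BCLV}. Section~\ref{sec:locate} is an argument of this kind, arranged so that it loses only $\epsilon$ in the noise rate.

\subsection{Overview of the decoding algorithm}

Take $m=2$, and let $k=RN$ be the dimension of the code. After a linear change of variables over an extension field, the $N$ points have distinct first coordinates. Expanding in the second variable, we can describe a bivariate polynomial by a vector $f(X)$ of $t=O(n)$ univariate polynomials, with about $k$ coefficients in total. Each symbol of the codeword is then one known linear combination of the entries of $f$ at one point.

We show that interpolation with hidden derivatives works for such vectors, with a number $s$ of derivatives that does not depend on $t$. It gives a polynomial $Q$ of degree $O(t)$ in $O(t)$ variables besides $X$, such that $Q(X,f,f',\ldots)=0$ for every $f$ with slightly more than $k$ agreements. The $2^{O(t)}$ coefficients of $Q$ account for our running time. For $t=1$ one would now solve the equation. For large $t$ this is of no use, since a single equation in $t$ unknown functions can have a huge number of solutions.

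We use $Q$ for a different purpose. We arrange that every message $f$ is divisible by $X^s$. If $Q$ has a nonzero constant term, then no message satisfies the equation, and so $Q$ {\em certifies} that the word is far from the code. The least degree of such a certificate, suitably scaled, defines a {\em score}. The score is an upper bound on the agreement of a word with the code, and changing one symbol changes it by at most $1$.

Counting dimensions produces a nonzero $Q$, but it cannot produce a nonzero constant term, since words near the code have no such $Q$. For a uniformly random word there is a way out. We may translate $f$ by a vector $g$ that is not divisible by $X^s$. This does not affect the distribution of the word, and it replaces the constant term of $Q$ by the value of $Q$ at another point. Together with concentration of measure, this shows that a random word has score about $k$, which is optimal.

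It follows that a noisy codeword has score about equal to its number of correct symbols. Now overwrite its symbols by random ones, one at a time. The score must fall by about $1$ for each correct symbol destroyed, and it cannot fall by more. On the other hand, overwriting an error changes nothing on average. So at a typical correct position the received symbol scores higher than random symbols do, and at an error it does not. This test locates almost all the errors, and a Berlekamp-Welch step deals with the few that remain.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} collects facts about Hilbert functions and concentration. Section~\ref{sec:onevar} rewrites a multivariate code in one variable. We construct the score in Section~\ref{sec:score} and use it to locate errors in Section~\ref{sec:locate}. Section~\ref{sec:decode} proves Theorems~\ref{thm:main} and~\ref{thm:general}. The appendix proves an auxiliary lemma about random subsets of $S^m$.

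\section{Preliminaries}\label{sec:prelim}

Throughout, $T\subseteq\F^m$ is a set of $N$ points, so that $q\ge N^{1/m}$. Implied constants depend only on $m$ and on the parameters that are declared fixed, and $N$ is assumed to be large in terms of these. A {\em word} is a function $T\to\F$. Words are multiplied pointwise, and $\agr(y,y')$ is the number of positions where $y$ and $y'$ agree.

Let $\calC_j\subseteq\F^T$ be the code obtained by evaluating the polynomials of degree at most $j$. For $A\subseteq T$, let $h_j(A)$ be the dimension of the restriction of $\calC_j$ to $A$. It does not change when the field is extended, and adding a point to $A$ increases it by $0$ or $1$. We write
$$k=h_d(T)\qquad\text{and}\qquad R_j=h_j(T)/N.$$
The last inequality in the next lemma is due to Nie and Wang~\cite{NW}.

\begin{lemma}\label{lem:hilbert}
For every $T$ and $j\ge1$ we have $h_j(T)-h_{j-1}(T)\le2^{m-1}N^{1-1/m}$.

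If $T=S^m$ and $|S|=n$, then $R_j-R_{j-1}\le1/n$, and $h_j(A)\ge R_j|A|$ for all $A\subseteq T$ and $j\ge0$.
\end{lemma}

\begin{proof}
Fix a monomial order that refines degree. Call a monomial {\em standard} for $A$ if, as a function on $A$, it is not a linear combination of smaller monomials. There are $|A|$ standard monomials, every divisor of a standard monomial is standard, and $h_j(A)$ counts those of degree at most $j$.

Let $w$ be the number of standard monomials for $T$ of degree exactly $j$. Clearly $w\le(j+1)^{m-1}$. Given one of them, there are $j$ ways to choose a variable and lower its exponent. The result is standard, and together with the chosen variable it determines the original monomial. Hence $jw\le mN$. The first claim follows by using the first bound for $j<N^{1/m}$ and the second otherwise.

For $T=S^m$, the standard monomials are those with exponent vector in $\{0,\ldots,n-1\}^m$, and at most $n^{m-1}$ of them have any given degree. The standard monomials for $A$ form a downward closed subset of this box of density $|A|/N$. The monomials of degree at most $j$ form a downward closed subset of density $R_j$. By Harris's inequality, their intersection has at least $R_j|A|$ elements.
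\end{proof}

We use the bounded differences inequality in two forms. The second is a version of the blowing-up lemma~\cite{Marton}. This inequality, and the other named probabilistic tools in the paper, can be found in~\cite{BLM}.

\begin{lemma}\label{lem:conc}
Let $\varphi$ be a function of at most $N$ independent random variables, and suppose that changing one variable changes $\varphi$ by at most $1$. Then:
\begin{enumerate}[(a)]
\item $\Pr[\varphi\ge\E\varphi+\tau]\le\exp(-2\tau^2/N)$ for all $\tau\ge0$.
\item If an event $\calB$ has probability at least $\exp(-b)$, then $|\E[\varphi\mid\calB]-\E\varphi|\le\sqrt{bN/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Azuma-Hoeffding estimate says that $\E\exp(\lambda(\varphi-\E\varphi))\le\exp(\lambda^2N/8)$ for all real $\lambda$, and (a) follows by Markov's inequality. By Jensen's inequality it also gives $\lambda(\E[\varphi\mid\calB]-\E\varphi)\le b+\lambda^2N/8$. Optimizing over $\lambda$ proves (b).
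\end{proof}

For a polynomial $g(X)$, or a vector of polynomials, the Hasse derivatives $g^{[j]}$ are defined by $g(X+Z)=\sum_jg^{[j]}(X)Z^j$. Thus $g^{[j]}(0)$ is the coefficient of $X^j$ in $g$. Setting $Z=x-X$ gives, for every scalar $x$ and every $s\ge1$,
\begin{equation}\label{eq:taylor}
\sum_{j=0}^{s-1}(x-X)^jg^{[j]}(X)\equiv g(x)\pmod{(X-x)^s}.
\end{equation}

\section{Reduction to One Variable}\label{sec:onevar}

In this section we describe the codewords of $\calC_d$ by vectors of univariate polynomials, using only slightly more than $k$ coefficients.

Let $\K=\F(\theta)$ be the extension of $\F$ of degree $m+1$. It can be constructed in time $\poly(N,\log q)$ with failure probability $2^{-N}$, and we regard it as given. Define $x:T\to\K$ by
$$x_\ba=1+\theta a_1+\theta^2a_2+\cdots+\theta^ma_m.$$
The values $x_\ba$ are distinct and nonzero.

\begin{lemma}\label{lem:onevar}
Fix an integer $s\ge1$ and $\eta\in(0,1/10]$. Given $T$ and $d$, one can compute in time $\poly(N,\log q)$ positive integers $t=O(N^{1-1/m})$ and $\kappa$, and nonzero vectors $v_\ba\in\K^t$ for $\ba\in T$, with the following properties. Let $\calG$ be the space of vectors $g\in\K[X]^t$ of degree less than $\kappa$, and define $\ev(g)\in\K^T$ by
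$$\ev(g)(\ba)=\langle v_\ba,g(x_\ba)\rangle.$$
\begin{enumerate}
\item $t\kappa\le k+4\eta N$.
\item Every $c\in\calC_d$ equals $\ev(f)$ for some $f\in\calG$ that is divisible by $X^s$.
\item There are $g_1,\ldots,g_{st}\in\calG$ such that every $\ev(g_i)$ takes values in $\F$, and the residues of the $g_i$ form a $\K$-basis of $(\K[X]/(X^s))^t$.
\end{enumerate}
\end{lemma}

The third property will let us translate in all directions while keeping our words $\F$-valued.

A {\em chain} is a sequence $w,xw,\ldots,x^{j}w$ of vectors in $\K^T$. We need the following case of Kronecker's classification of matrix pencils.

\begin{lemma}\label{lem:chains}
Let $D\subseteq\K^T$ be a subspace, and let $\rho(D)=\dim(D+xD)-\dim D$. Then $D$ has a basis made up of at most $\rho(D)+1$ chains, and such a basis can be found in polynomial time.
\end{lemma}

\begin{proof}
We show by induction on $\dim D$ that $D$ has a basis consisting of some coordinate vectors together with exactly $\rho(D)$ chains. This suffices: since $x$ has distinct values, the coordinate vectors indexed by a set $Z$ have the same span as the chain of length $|Z|$ that starts at the indicator of $Z$.

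If $\rho(D)=0$, then $D$ is closed under multiplication by polynomials in $x$. These include the indicators of single points, so $D$ is spanned by coordinate vectors.

Otherwise let $D'=\{w\in D\mid xw\in D\}$, which has dimension $\dim D-\rho(D)$. Take a basis of $D'$ of the required kind, and lengthen each of its $\rho(D')$ chains by one vector. The result spans $D'+xD'$ and has $\dim(D'+xD')$ elements, so it is a basis of that space. Now $D'+xD'$ is a subspace of $D$ of codimension $\rho(D)-\rho(D')$. We complete the basis with this many chains of length one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onevar}]
For $0\le i\le m$, let $x_i=x^{q^i}\in\K^T$, so that $x_0=x$. Each $x_i$ is the evaluation of a polynomial of degree $1$ over $\K$, and it is nowhere zero. Define
$$D=\mathrm{span}_\K\{x_1^{-j_1}\cdots x_m^{-j_m}c\mid c\in\calC_d,\ 0\le j_1,\ldots,j_m\le s\},\qquad D^+=\sum_{j=0}^sx^{-j}D.$$
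Raising all coordinates to the power $q$ permutes $x_0,\ldots,x_m$ and fixes $\calC_d$, so it preserves $D^+$. By Galois descent, $D^+$ is spanned by its $\F$-valued vectors.

We have $\calC_d\subseteq D$, and $(x_1\cdots x_m)^s(D+xD)$ lies in the $\K$-span of $\calC_{d+ms+1}$. So Lemma~\ref{lem:hilbert} gives
$$k\le\dim D\le\dim(D+xD)\le k+\rho,\qquad\text{where }\rho=(ms+1)\lceil2^{m-1}N^{1-1/m}\rceil.$$
By Lemma~\ref{lem:chains}, $D$ has a basis made up of at most $\rho+1$ chains. Put $\kappa_0=\lfloor\eta N/(\rho+1)\rfloor=\Theta(N^{1/m})$, and cut each chain into as few pieces of length at most $\kappa_0$ as possible. Let $w_1,\ldots,w_t\in D$ be the first vectors of the pieces. Then
$$t\le\frac{\dim D}{\kappa_0}+\rho+1=O(N^{1-1/m})\qquad\text{and}\qquad D\subseteq\mathrm{span}_\K\{x^jw_i\mid0\le j<\kappa_0,\ 1\le i\le t\}.$$
Set $\kappa=\kappa_0+s$ and $v_\ba=x_\ba^{-s}\cdot(w_1(\ba),\ldots,w_t(\ba))$. These vectors are nonzero because $D$ contains the constant word $1$.

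For large $N$ we have $\rho\le\eta N$ and $s\le\eta\kappa_0$. Hence $t\kappa\le(1+\eta)(k+2\eta N)\le k+4\eta N$, which is the first property. The multiples of $X^s$ in $\calG$ are mapped by $\ev$ onto the span displayed above. This span contains $\calC_d$, which gives the second property.

For the third, note that $\ev(\calG)$ is the span of the $x^jw_i$ with $-s\le j<\kappa_0$, so it contains $D^+$. Therefore $\ev^{-1}(D^+)$ is spanned by the kernel of $\ev$ together with preimages of the $\F$-valued vectors of $D^+$. All of these spanning elements have $\F$-valued image. Moreover, $\ev^{-1}(D^+)$ contains every $g$ of degree less than $s$, because $w_i\in D$. So the residues of the spanning elements span $(\K[X]/(X^s))^t$, and we can choose a basis among them.
\end{proof}

\section{Certifying Distance from the Code}\label{sec:score}

We now construct the score. It bounds the agreement of every word with the code, and the bound is essentially tight for random words.

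\begin{theorem}\label{thm:score}
Fix $m\ge2$ and $\delta>0$. For every $T$ and $d$ there is a function $\sigma:\F^T\to[0,N]$, computable in time $2^{O(N^{1-1/m})}\polylog q$, such that:
\begin{enumerate}[(S1)]
\item $\sigma(y)\ge\agr(y,c)$ for all $c\in\calC_d$.
\item $|\sigma(y)-\sigma(y')|\le1$ if $y$ and $y'$ differ in one position.
\item $\sigma(y+c)=\sigma(y)$ for all $c\in\calC_d$.
\item $\E\,\sigma(u)\le k+\delta N$ for a uniformly random word $u$.
\end{enumerate}
\end{theorem}

\subsection{Outline of Algorithm}

Choose $\eta\le\min(1/10,\delta/11)$ with $1/\eta$ an integer. Let $s=s(\eta)$ be the constant from Lemma~\ref{lem:monomials} below, and take $t$, $\kappa$ and the $v_\ba$ from Lemma~\ref{lem:onevar}.

We work with polynomials in $X$ and $\bY=(Y_0,\ldots,Y_{s-1})$. Here $Y_j=(Y_{j,1},\ldots,Y_{j,t})$ is a vector of variables that stands for the $j$-th Hasse derivative of the message. The weighted degree $\wdeg$ gives weight $1$ to $X$ and weight $\kappa$ to each $Y_{j,i}$. For $\ba\in T$ and $b\in\K$, define the ideal
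$$I_{\ba,b}=\Big((X-x_\ba)^s,\ \ \sum_{j=0}^{s-1}(x_\ba-X)^j\langle v_\ba,Y_j\rangle-b\Big)\subseteq\K[X,\bY].$$
A {\em certificate} for a word $y$ is a polynomial $Q\in\K[X,\bY]$ such that
$$Q(0,\bm0)=1,\qquad\deg_{\bY}Q\le2st,\qquad Q\in I_{\ba,y(\ba)}\ \text{ for all }\ba\in T.$$
The score is
$$\sigma(y)=\frac1s\min\{\wdeg Q\mid Q\text{ is a certificate for }y\}.$$
The product $\prod_{\ba\in T}(1-X/x_\ba)^s$ is a certificate for every word, so $\sigma(y)\le N$.

\begin{algorithm}[H]
\caption{Computing the Score\label{alg:score}}
\begin{algorithmic}[1]
\State Input: $y:T\to\F$.
\State Compute $t$, $\kappa$ and the vectors $v_\ba$.
\For{$w=0,1,\ldots,sN$}
 \State Set up the linear system for the coefficients of a certificate for $y$ with $\wdeg Q\le w$.
 \State If it has a solution, output $w/s$ and stop.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Two Lemmas on Polynomials}

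The {\em order} of a monomial $\prod Y_{j,i}^{b_{j,i}}$ is $\sum j\,b_{j,i}$. Let $\calM(\ell,W)$ be the set of monomials in $\bY$ of degree at most $\ell$ and order at most $W$, and let $M(\ell,W)$ be its size, which is $0$ if $\ell$ or $W$ is negative. The next lemma chooses the monomials with which we interpolate. It is essential that $s$ does not depend on $t$.

\begin{lemma}\label{lem:monomials}
Let $1/\eta$ be a positive integer. There is a multiple $s$ of $1/\eta$ such that for every $t\ge1$ there are integers $\ell,W\ge0$ for which, writing $M=M(\ell,W)$:
\begin{enumerate}[(a)]
\item $\ell\le(1+3\eta)st$.
\item At most $\eta M/2$ monomials of $\calM(\ell,W+s)$ do not involve $Y_{0,1}$.
\item For every $q$, at most $st\exp(-q/s)M$ monomials of $\calM(\ell,W)$ have an exponent that is at least $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s$ so large that $3(3s)^{1/(1+\eta)}\le\eta^2s/2$. Put
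$$J=\eta s\qquad\text{and}\qquad\lambda=\frac{\ln(3s)}{(1+\eta)s}.$$
Let $(\ell,W)$ be a pair of nonnegative integers that maximizes $M(\ell,W)\exp(-\ell/J-\lambda W)$. The maximum is attained because $M(\ell,W)\le(\ell+1)^{st}$. For all integers $\ell'$ and $W'$ we then have
\begin{equation}\label{eq:max}
M(\ell+\ell',W+W')\le\exp(\ell'/J+\lambda W')\,M.
\end{equation}

Pick a monomial of $\calM(\ell,W)$ uniformly at random. By~\eqref{eq:max}, it is divisible by $Y_{j,i}^b$ with probability
$$\frac{M(\ell-b,W-jb)}M\le\exp\big(-b(1/J+\lambda j)\big).$$
Since $J\le s$, taking $b=q$ and a union bound over the $st$ variables proves (c).

Summing over $b\ge1$ shows that the expected exponent of $Y_{j,i}$ is at most $1/(1/J+\lambda j)$. So the expected degree of the monomial is at most
$$t\Big(J+\sum_{j=1}^{s-1}\frac1{\lambda j}\Big)\le t\Big(J+\frac{\ln(3s)}\lambda\Big)=(1+2\eta)st.$$
The degree is at most $\ell-b$ with probability $M(\ell-b,W)/M\le\exp(-b/J)$. Summing over $b\ge1$ again, the expected degree is at least $\ell-J$. Thus $\ell\le(1+2\eta)st+\eta s$, which gives (a).

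Let $M_0$ be the number of monomials counted in (b). Multiplying them by $1,Y_{0,1},\ldots,Y_{0,1}^{J-1}$ gives $JM_0$ distinct elements of $\calM(\ell+J,W+s)$. By~\eqref{eq:max},
$$M_0\le\frac{\exp(1+\lambda s)}J\,M\le\frac{3(3s)^{1/(1+\eta)}}{\eta s}\,M\le\frac\eta2M.\qedhere$$
\end{proof}

The degree $\ell$ may be much larger than $q$, in which case the Schwartz-Zippel lemma says nothing. We use the following substitute.

\begin{lemma}\label{lem:nonzero}
Let $F$ be a nonzero polynomial over $\K$ in $w$ variables, of total degree at most $\ell$ and with all individual degrees less than $q$. Let $\Gamma$ be an invertible $w\times w$ matrix over $\K$. Then
$$\Pr_{\xi\in\F^w}[F(\Gamma\xi)\ne0]\ge2^{-\ell}.$$
\end{lemma}

\begin{proof}
Let $V=\Gamma\F^w$, and let a superscript $(q)$ denote the entrywise $q$-th power. For $z=\Gamma\xi\in V$ we have $z^{(q)}=\Gamma^{(q)}\xi=\Gamma^{(q)}\Gamma^{-1}z$. So on $V$, the $q$-th power of each variable equals a linear form. By induction on the degree, every polynomial agrees on $V$ with one whose individual degrees are less than $q$. Every function $V\to\K$ is given by a polynomial, and $|V|=q^w$. Hence the $q^w$ monomials with individual degrees less than $q$ are linearly independent on $V$.

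It follows that $\xi\mapsto F(\Gamma\xi)$ is a nonzero function on $\F^w$. Reduce this polynomial modulo the $\xi_i^q-\xi_i$, and let $\prod\xi_i^{b_i}$ be the lexicographically leading monomial of the result. Then $b_i<q$ and $\sum b_i\le\ell$. The usual induction on the number of variables shows that the polynomial is nonzero with probability at least $\prod(1-b_i/q)$. Finally, $1-b_i/q\ge1/(b_i+1)\ge2^{-b_i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:score}}

\begin{proof}
For $g\in\calG$, define the translate
$$Q_g(X,\bY)=Q\big(X,\,Y_0+g^{[0]}(X),\,\ldots,\,Y_{s-1}+g^{[s-1]}(X)\big).$$
Translation increases neither $\wdeg$ nor $\deg_{\bY}$. By~\eqref{eq:taylor},
\begin{equation}\label{eq:shift}
Q\in I_{\ba,b}\quad\Longrightarrow\quad Q_g\in I_{\ba,\,b-\ev(g)(\ba)}.
\end{equation}
The constant term of $Q_g$ is $Q(0,g^{[0]}(0),\ldots,g^{[s-1]}(0))$, which depends only on $g$ modulo $X^s$.

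\medskip\noindent\textbf{Properties (S1), (S2) and (S3)}

Let $Q$ be a certificate for $y$ of least weighted degree. Let $c\in\calC_d$, and write $c=\ev(f)$ with $f\in\calG$ divisible by $X^s$. Then $Q_f$ is a certificate for $y-c$, so $\sigma(y-c)\le\sigma(y)$. Since $y$ and $c$ are arbitrary, (S3) follows.

The univariate polynomial $Q_f(X,\bm0)$ has constant term $1$ and degree at most $s\sigma(y)$. If $y(\ba)=c(\ba)$, then $Q_f\in I_{\ba,0}$, and so $Q_f(X,\bm0)$ is divisible by $(X-x_\ba)^s$. The $x_\ba$ are distinct, and (S1) follows.

If $y'$ differs from $y$ only at $\ba$, then $(1-X/x_\ba)^sQ$ is a certificate for $y'$. This proves (S2).

\medskip\noindent\textbf{Interpolation}

Let $y$ be any word, and take $\ell$, $W$ and $M$ from Lemma~\ref{lem:monomials}. Consider the span of the monomials $X^i\mu$ with $0\le i<\eta sN$ and $\mu\in\calM(\ell,W)$. It has dimension $\eta sNM$. Let $\calQ$ be the subspace of its elements that lie in $I_{\ba,y(\ba)}$ for all $\ba\in T$. Every $Q\in\calQ$ has $\deg_{\bY}Q\le\ell\le2st$, and
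\begin{equation}\label{eq:wdeg}
\frac{\wdeg Q}s\le\eta N+(1+3\eta)t\kappa\le\eta N+(1+3\eta)(k+4\eta N)\le k+10\eta N.
\end{equation}

We count the linear conditions imposed by one point $\ba$. Applying the same invertible linear map to each of $Y_0,\ldots,Y_{s-1}$ preserves the span of $\calM(\ell,W)$. So for this count we may assume that $v_\ba=(1,0,\ldots,0)$. Then $Q\in I_{\ba,y(\ba)}$ if and only if $Q$ becomes divisible by $(X-x_\ba)^s$ under the substitution
\begin{equation}\label{eq:subst}
Y_{0,1}\ \longmapsto\ y(\ba)-\sum_{j=1}^{s-1}(x_\ba-X)^jY_{j,1}.
\end{equation}
The substitution does not raise the degree in $\bY$, and each variable $Y_{j,1}$ that it introduces comes with a factor $(X-x_\ba)^j$. Modulo $(X-x_\ba)^s$, the result is therefore a combination of terms $(X-x_\ba)^i\mu$, where $i<s$, $\mu\in\calM(\ell,W+s)$, and $\mu$ does not involve $Y_{0,1}$. By Lemma~\ref{lem:monomials}(b) there are at most $s\eta M/2$ such terms. Summing over the $N$ points,
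$$\dim\calQ\ge\eta sNM/2.$$

Let $\calQ_0=\{Q(0,\bY)\mid Q\in\calQ\}$. Since $x_\ba\ne0$, the variable $X$ is invertible modulo each ideal $I_{\ba,y(\ba)}$. So if $Q\in\calQ$ is divisible by $X^i$, then $Q/X^i\in\calQ$, and the coefficient of $X^i$ in $Q$ lies in $\calQ_0$. Filtering $\calQ$ by divisibility by powers of $X$ now gives $\dim\calQ\le\eta sN\dim\calQ_0$. Hence $\dim\calQ_0\ge M/2$.

Since $q\ge N^{1/m}$, we have $st\exp(-q/s)<1/2$ for large $N$. By Lemma~\ref{lem:monomials}(c), fewer than $M/2$ monomials of $\calM(\ell,W)$ have an exponent that is at least $q$. We conclude that there is $Q\in\calQ$ such that $Q(0,\bY)$ is nonzero and has all individual degrees less than $q$.

\medskip\noindent\textbf{Property (S4)}

Keep $y$ and this $Q$. Let $g_1,\ldots,g_{st}$ be as in Lemma~\ref{lem:onevar}, choose $\xi\in\F^{st}$ uniformly, and put $g=\sum_i\xi_ig_i$. Then $\ev(g)$ takes values in $\F$. The constant term of $Q_g$ is $Q(0,\Gamma\xi)$, where $\Gamma$ is the invertible matrix whose columns list the coefficients of the $g_i$ modulo $X^s$. By Lemma~\ref{lem:nonzero}, it is nonzero with probability at least $2^{-\ell}$. In that case, by~\eqref{eq:shift}, a scalar multiple of $Q_g$ is a certificate for $y-\ev(g)$. Using~\eqref{eq:wdeg}, we obtain for every word $y$
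$$\Pr_\xi\big[\sigma(y-\ev(g))\le k+10\eta N\big]\ge2^{-\ell}.$$

The $g_i$ do not depend on $y$. So if $y$ is uniformly random, then so is $u=y-\ev(g)$, and the event $\sigma(u)\le k+10\eta N$ has probability at least $2^{-\ell}$. By (S2) and Lemma~\ref{lem:conc}(b),
$$\E\,\sigma(u)\le k+10\eta N+\sqrt{\ell N/2}.$$
Since $\ell=O(N^{1-1/m})$, this is at most $k+11\eta N\le k+\delta N$ for large $N$.

\medskip\noindent\textbf{Runtime of Algorithm}

There are $\binom{3st}{st}\le2^{3st}$ monomials in $\bY$ of degree at most $2st$. So each linear system in Algorithm~\ref{alg:score} has at most $(sN+1)2^{3st}$ unknowns. Its equations come from a linear change of variables and the substitution~\eqref{eq:subst}, neither of which raises the degree in $\bY$. All the systems can thus be written down and solved in time $\poly(2^{st},N,\log q)=2^{O(N^{1-1/m})}\polylog q$.
\end{proof}

\section{Locating the Errors}\label{sec:locate}

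Next we use the score to tell the correct positions from the errors. The argument needs only properties (S1)--(S4) and the linearity of the code.

\begin{theorem}\label{thm:locate}
Fix $m\ge2$ and $\gamma,\zeta\in(0,1/2]$. There are a constant $\delta>0$ and a randomized algorithm, running in time $2^{O(N^{1-1/m})}\polylog q$, with the following guarantee. Let $A\subseteq T$ satisfy
\begin{equation}\label{eq:hyp}
\E_{B_0}\big[k-h_d(A\cap B_0)\big]\le\delta N,
\end{equation}
where $B_0$ is a uniformly random subset of $T$ of size $N-\lceil\gamma N\rceil$. Let $c\in\calC_d$, and let $r$ equal $c$ on $A$ and be independent and uniform elsewhere. Then with probability $1-2^{-\Omega(N)}$, the algorithm on input $r$ outputs a set $\hat A$ with $|\hat A\,\triangle\,A|\le\zeta N$.
\end{theorem}

\subsection{Outline of Algorithm}

Put
$$\nu=\lceil\gamma N\rceil,\qquad L=\lceil4/\zeta\rceil,\qquad\delta=\frac{\gamma\zeta}{24L},$$
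and let $\sigma$ be the score from Theorem~\ref{thm:score} for this $\delta$. To test a position, we first add a random amount of fresh noise to the other positions. We then compare the received symbol with $L$ random symbols, and accept it if it gives a strictly higher score than all of them.

\begin{algorithm}[H]
\caption{Locating the Errors\label{alg:locate}}
\begin{algorithmic}[1]
\State Input: $r:T\to\F$.
\For{$\ba\in T$, with independent randomness}
 \State Choose $i\in\{N-\nu+1,\ldots,N\}$ uniformly.
 \State Choose $B\subseteq T\setminus\{\ba\}$ of size $i-1$ uniformly.
 \State Let $z$ equal $r$ on $B$, and be independent and uniform on the rest of $T\setminus\{\ba\}$.
 \State For $b\in\F$, write $z^b$ for the word that extends $z$ by the value $b$ at $\ba$.
 \State Choose $b_1,\ldots,b_L\in\F$ independently and uniformly.
 \State Put $\ba$ in $\hat A$ if $\sigma(z^{r(\ba)})>\sigma(z^{b_j})$ for all $j=1,\ldots,L$.
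\EndFor
\State Output: $\hat A$.
\end{algorithmic}
\end{algorithm}

The analysis starts from an upper bound on the score of a noisy codeword.

\begin{lemma}\label{lem:planted}
Let $A'\subseteq T$, and let $y$ be fixed on $A'$ and independent and uniform elsewhere. Then
$$\E\,\sigma(y)\le|A'|+\big(k-h_d(A')\big)+\delta N.$$
\end{lemma}

\begin{proof}
Choose $A_0\subseteq A'$ with $|A_0|=h_d(A_0)=h_d(A')$. Let $c'$ be a uniformly random codeword, independent of $y$. Then $c'$ is uniform on $A_0$, so $y+c'$ is uniform on $A_0\cup(T\setminus A')$. Resampling its other $|A'|-h_d(A')$ symbols gives a uniformly random word. Now apply (S3), (S2) and (S4).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:locate}}

\begin{proof}
\medskip\noindent\textbf{Correctness of Algorithm}

Let $\calB$ be the set of received words $r$ for which the expectation of $|\hat A\,\triangle\,A|$, over the choices of the algorithm, exceeds $\zeta N/2$. Once $r$ is fixed, the $N$ tests are independent. So for $r\notin\calB$, Lemma~\ref{lem:conc}(a) bounds the failure probability by $\exp(-\zeta^2N/2)$. It remains to show that $\Pr[\calB]<\exp(-\delta^2N)$.

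Suppose not. Write $\E_\calB$, $\Pr_\calB$ and $H_\calB$ for expectation, probability and entropy (in nats) conditioned on $r\in\calB$. We will prove that $\E_\calB|\hat A\,\triangle\,A|\le\zeta N/2$, which contradicts the definition of $\calB$. In the notation of the test at $\ba$, define
$$\adv(\ba)=\E_\calB\big[\sigma(z^{r(\ba)})-\sigma(z^{b_1})\big].$$
By (S2), the difference inside the expectation always lies in $[-1,1]$.

\medskip\noindent{\em The total advantage.}
Let $\ba_1,\ldots,\ba_N$ be a uniformly random ordering of $T$, and let $u$ be a uniformly random word. Let $y_i$ equal $r$ on $\{\ba_1,\ldots,\ba_i\}$ and equal $u$ elsewhere. Given that $\ba_i=\ba$, the pair $(y_i,y_{i-1})$ is distributed like the pair $(z^{r(\ba)},z^{b_1})$ in a test at $\ba$ that chose this $i$. Summing over $N-\nu<i\le N$ gives
$$\frac\nu N\sum_{\ba\in T}\adv(\ba)=\E_\calB\,\sigma(y_N)-\E_\calB\,\sigma(y_{N-\nu}).$$
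Here $y_N=r$, so $\sigma(y_N)\ge|A|$ by (S1).

Let $B_0=\{\ba_1,\ldots,\ba_{N-\nu}\}$. Without the conditioning on $\calB$, and given $B_0$, the word $y_{N-\nu}$ is fixed on $A\cap B_0$ and uniform elsewhere. Lemma~\ref{lem:planted} and~\eqref{eq:hyp} give
$$\E\,\sigma(y_{N-\nu})\le\Big(1-\frac\nu N\Big)|A|+2\delta N.$$
Changing one symbol of $r$ changes $\E[\sigma(y_{N-\nu})\mid r]$ by at most $1$. By Lemma~\ref{lem:conc}(b), conditioning on $\calB$ therefore raises the expectation by at most $\delta N$. Since $\nu\ge\gamma N$, we obtain
\begin{equation}\label{eq:total}
\sum_{\ba\in T}\adv(\ba)\ge|A|-\frac{3\delta N}\gamma.
\end{equation}

\medskip\noindent{\em The error positions.}
For $\ba\notin A$, let
$$\iota(\ba)=\ln q-H_\calB\big(r(\ba)\,\big|\,B,\,r|_B\big),$$
where $B$ is the set chosen in the test at $\ba$. Conditioned on $\calB$, the word $r$ is uniform on a set of size at least $q^{N-|A|}\exp(-\delta^2N)$. Hence $(N-|A|)\ln q-H_\calB(r)\le\delta^2N$.

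Expand $H_\calB(r)$ by the chain rule along the ordering $\ba_1,\ldots,\ba_N$. The positions in $A$ carry no entropy. So the left side of the last inequality is the sum of the nonnegative terms
$$\ln q-H_\calB\big(r(\ba_i)\,\big|\,r(\ba_1),\ldots,r(\ba_{i-1})\big)$$
over those $i$ with $\ba_i\notin A$. Keeping only the terms with $i>N-\nu$ and averaging over the ordering gives
$$\frac\nu N\sum_{\ba\notin A}\iota(\ba)\le\delta^2N.$$

Let $\tau(\ba)=\sqrt{\iota(\ba)/2}$. By the Cauchy-Schwarz inequality, $\sum_{\ba\notin A}\tau(\ba)\le\delta N/\sqrt{2\gamma}\le\delta N/\gamma$. By Pinsker's inequality, replacing $r(\ba)$ by an independent uniform symbol changes the conditional law of $(z,r(\ba),b_1,\ldots,b_L)$ by at most $\tau(\ba)$ in total variation. After this replacement, the $L+1$ symbols being compared are exchangeable given $z$. The advantage is then $0$, and the test accepts with probability at most $1/(L+1)$. Thus for $\ba\notin A$,
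\begin{equation}\label{eq:errors}
\adv(\ba)\le2\tau(\ba)\qquad\text{and}\qquad\Pr\nolimits_\calB[\ba\in\hat A]\le\frac1{L+1}+\tau(\ba).
\end{equation}

\medskip\noindent{\em The correct positions.}
From~\eqref{eq:total} and~\eqref{eq:errors},
$$\sum_{\ba\in A}\big(1-\adv(\ba)\big)\le\frac{5\delta N}\gamma.$$
For each $j$, the random variable $1-\sigma(z^{r(\ba)})+\sigma(z^{b_j})$ is nonnegative and has mean $1-\adv(\ba)$. It is at least $1$ whenever the comparison with $b_j$ fails. By Markov's inequality and a union bound, $\Pr_\calB[\ba\notin\hat A]\le L(1-\adv(\ba))$.

Adding up the two kinds of mistakes,
$$\E_\calB|\hat A\,\triangle\,A|\le\frac N{L+1}+\frac{(5L+1)\delta N}\gamma\le\frac{\zeta N}4+\frac{\zeta N}4.$$
This is the contradiction we wanted.

\medskip\noindent\textbf{Runtime of Algorithm}

The algorithm computes $(L+1)N$ scores, each in time $2^{O(N^{1-1/m})}\polylog q$.
\end{proof}

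\section{Reed-Muller Decoding up to Capacity}\label{sec:decode}

After Algorithm~\ref{alg:locate} we erase the positions outside $\hat A$. So few errors remain that they have an error-locating polynomial of very low degree, and we can finish in the manner of Berlekamp and Welch~\cite{WB}. We begin with arbitrary evaluation sets, where this step is simplest.

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Let $e=\lfloor\epsilon d\rfloor$, $\gamma=\epsilon/2$ and $\zeta=(\epsilon/2)^{m+1}$. For large $N$ we have $d\ge1$, and so $\frac{e+i}{d+i}\ge\frac{e+1}{d+1}\ge\frac\epsilon2$ for all $i\ge1$. Hence
$$\binom{e+m}m\ge\Big(\frac\epsilon2\Big)^m\binom{d+m}m>\zeta N.$$

By hypothesis, no nonzero polynomial of degree at most $d+e$ vanishes on a set obtained by deleting at most $\epsilon N$ points from $A$. In particular, the left side of~\eqref{eq:hyp} is $0$. With probability $1-2^{-\Omega(N)}$, Algorithm~\ref{alg:locate} therefore gives a set $\hat A$ with $|\hat A\,\triangle\,A|\le\zeta N$.

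By linear algebra, find polynomials $\Lambda\ne0$ and $\Phi$, of degrees at most $e$ and $d+e$, such that $\Phi=\Lambda r$ on $\hat A$. They exist: some nonzero $\Lambda$ vanishes on the at most $\zeta N$ points of $\hat A\setminus A$, and we can take $\Phi=\Lambda P$. For any solution, $\Phi-\Lambda P$ vanishes on $A\cap\hat A$, and so it is the zero polynomial. We output $\Phi/\Lambda=P$.

The hypothesis on $A$ forces $\binom{d+e+m}m\le N$, so these last steps take time $\poly(N,\log q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Now let $T=S^m$. We need to know that a random subset of $T$ whose density is above the rate has almost full rank. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:erasure}
Fix $m$ and $\epsilon>0$. Let $T=S^m$ with $|S|=n$, let $d\ge0$, and let $A$ contain each point of $T$ independently with probability $\pi\ge R_d+\epsilon$. Then
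$$\E\big[h_d(T)-h_d(A)\big]=O(n^{-1/4}N).$$
\end{lemma}

We may assume $\epsilon\le1$. Set
$$e=\lfloor\epsilon n/4\rfloor,\qquad\beta=\frac{(\epsilon/4)^m}{m!},\qquad\gamma=\frac\epsilon4,\qquad\zeta=\frac{\epsilon\beta}9.$$
Then $R_e=\binom{e+m}m/N\ge\beta$, and $R_{d+2e}\le R+\epsilon/2$ by Lemma~\ref{lem:hilbert}.

\begin{algorithm}[H]
\caption{Decoding Reed-Muller Codes up to Capacity\label{alg:decode}}
\begin{algorithmic}[1]
\State Input: $r:S^m\to\F$.
\State Run Algorithm~\ref{alg:locate} with parameters $\gamma,\zeta$ to get $\hat A$.
\State Find a basis of the space of pairs $(\Lambda,\Phi)\in\calC_e\times\calC_{d+e}$ with $\Phi=\Lambda r$ on $\hat A$.
\For{$\ba\in S^m$}
 \State If some pair in the basis has $\Lambda(\ba)\ne0$, set $\hat c(\ba)=\Phi(\ba)/\Lambda(\ba)$. Otherwise set $\hat c(\ba)=0$.
\EndFor
\State If $d\le(1-\epsilon)n$, replace $\hat c$ by the result of running the decoder of Theorem~\ref{thm:KK} on it.
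\State Output: $\hat c$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\medskip\noindent\textbf{Correctness of Algorithm}

Let $A$ be the set of positions that the channel did not replace. It contains each point independently with probability $1-p\ge R+\epsilon$. Given $A$, the word $r$ is distributed as in Theorem~\ref{thm:locate}.

We first check~\eqref{eq:hyp}. Let $B_1$ contain each point independently with probability $1-2\gamma$. With probability $1-o(1)$ it has at most $N-\lceil\gamma N\rceil$ points. We can therefore couple it with $B_0$ so that $B_1\subseteq B_0$ with probability $1-o(1)$. The set $A\cap B_1$ contains each point independently with probability at least $R+\epsilon/2$. By Lemma~\ref{lem:erasure}, the left side of~\eqref{eq:hyp} has expectation $o(N)$ over $A$. By the same lemma in degree $d+2e$, so does $h_{d+2e}(T)-h_{d+2e}(A)$.

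Both quantities change by at most $1$ when a point is added to $A$. So by Lemma~\ref{lem:conc}(a) and Theorem~\ref{thm:locate}, with probability $1-2^{-\Omega(N)}$ we have
$$|\hat A\,\triangle\,A|\le\zeta N\qquad\text{and}\qquad h_{d+2e}(T)-h_{d+2e}(A)\le\zeta N.$$
Assume that these hold, and put $A'=A\cap\hat A$ and $E'=\hat A\setminus A$. The words of $\calC_{d+2e}$ that vanish on $A'$ then form a space of dimension at most $2\zeta N$.

Let $Z_1$ be the set of common zeros of the words of $\calC_e$ that vanish on $E'$. Then $h_e(Z_1)=h_e(E')\le\zeta N$, and Lemma~\ref{lem:hilbert} gives $|Z_1|\le\zeta N/\beta$.

Let $Z_2$ be the union of the supports of the words of $\calC_{d+e}$ that vanish on $A'$. Over a large enough extension field, some linear combination $w$ of these words has support exactly $Z_2$. Over that field, the space $w\cdot\calC_e$ has dimension $h_e(Z_2)$, lies in $\calC_{d+2e}$, and vanishes on $A'$. Hence $h_e(Z_2)\le2\zeta N$, and $|Z_2|\le2\zeta N/\beta$.

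Consider a point $\ba\notin Z_1\cup Z_2$. Since $\ba\notin Z_1$, some $\Lambda\in\calC_e$ vanishes on $E'$ but not at $\ba$. The pair $(\Lambda,\Lambda c)$ solves the linear system, so some pair in the basis also has $\Lambda(\ba)\ne0$. For every solution $(\Lambda,\Phi)$, the word $\Phi-\Lambda c\in\calC_{d+e}$ vanishes on $A'$. Since $\ba\notin Z_2$, it vanishes at $\ba$. Therefore $\hat c(\ba)=c(\ba)$.

After the loop, $\hat c$ thus differs from $c$ in at most $3\zeta N/\beta=\epsilon N/3$ positions. If $d\le(1-\epsilon)n$, this is less than $\frac12(1-\frac dn)N$, and the decoder of Theorem~\ref{thm:KK} returns $c$.

\medskip\noindent\textbf{Runtime of Algorithm}

Apart from the call to Algorithm~\ref{alg:locate}, every step takes time $\poly(N,\log q)$.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item Can bivariate Reed-Muller codes be decoded up to capacity in polynomial time? By Sections~\ref{sec:locate} and~\ref{sec:decode}, it would be enough to compute some function with properties (S1)--(S4) in polynomial time.

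\item Is there a list-decoding version of Theorem~\ref{thm:general} for adversarial error values? Our interpolation step works for every word, but the translation argument that follows it needs randomness.

\item When $d>(1-\epsilon)|S|$, Theorem~\ref{thm:main} recovers only most of the codeword. Can all of it be recovered in the same time?
\end{enumerate}

\appendix

\section{Random Subsets of a Product Set}

Here we prove Lemma~\ref{lem:erasure}. For $S=\F$, results of this kind come from the symmetry of the code~\cite{KKMPSU}. Like that work, we combine a sharp threshold with a formula for the derivative of the expected rank. In place of symmetry we average over nearby degrees, which is similar in spirit to the use of nested codes in~\cite{RP}.

\begin{proof}[Proof of Lemma~\ref{lem:erasure}]
Put $\beta=\epsilon/4$ and $\gamma=n^{-1/4}$, and assume that $\gamma\le\beta$. For $p\in[0,1]$, let $A_p$ contain each point of $T$ independently with probability $p$.

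For $\ba\in T$ and $Z\subseteq T$, let $\sep_\ba(Z)$ be the least degree of a polynomial that vanishes on $Z\setminus\{\ba\}$ but not at $\ba$. It lies in $[0,mn]$. Adding a point to $Z$ increases it by $0$ or $1$, since we can multiply by a polynomial of degree $1$ that vanishes at the new point and not at $\ba$. The difference $h_j(Z\cup\{\ba\})-h_j(Z\setminus\{\ba\})$ is $1$ if $\sep_\ba(Z)\le j$, and $0$ otherwise. Define
$$\phi_\ba(j,p)=\Pr[\sep_\ba(A_p)\le j],\qquad V_\omega(j,p)=\sum_{\ba\in T}\phi_\ba(j,p)\big(1-\phi_\ba(j,p+\omega)\big).$$
The function $\phi_\ba$ is nondecreasing in $j$ and nonincreasing in $p$.

\medskip\noindent\textbf{Sharp Thresholds}

Fix $\ba$, and let $\mu(p)$ and $\varsigma(p)$ be the mean and the standard deviation of $\sep_\ba(A_p)$. All increments of $\sep_\ba$ are $0$ or $1$, so the Efron-Stein inequality and the Margulis-Russo formula give $\varsigma(p)^2\le p(1-p)\mu'(p)$. Since $\int_0^1\mu'\le mn$, we get $\int_0^1\varsigma\le\sqrt{mn}/2$.

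Let $A'_{p+\omega}$ be a copy of $A_{p+\omega}$ that is independent of $A_p$. Then
\begin{align*}
\sum_{j\ge0}\phi_\ba(j,p)\big(1-\phi_\ba(j,p+\omega)\big)&=\E\max\{\sep_\ba(A'_{p+\omega})-\sep_\ba(A_p),\,0\}\\
&\le\mu(p+\omega)-\mu(p)+\varsigma(p+\omega)+\varsigma(p).
\end{align*}
The integral of the last expression over $p\in[0,1-\omega]$ is at most $\omega mn+\sqrt{mn}$.

We use this for $\omega=0$ and $\omega=\gamma$, and sum over $\ba$. Averaging over the integers $j\in[d,d+\beta n]$ and over $p\in[R_d+2\beta,R_d+3\beta]$, we find a pair $(j,p)$ in this range with
\begin{equation}\label{eq:V}
V_\gamma(j,p)+\frac{V_0(j,p)}\gamma\le\frac N{\beta^2n}\Big(\gamma mn+\sqrt{mn}+\frac{\sqrt{mn}}\gamma\Big)=O(\gamma N).
\end{equation}
Fix this pair, and write $V_0$ and $V_\gamma$ for the values there. We have $p+\gamma\le\pi\le1$, and $R_j\le R_d+\beta\le p-\beta$ by Lemma~\ref{lem:hilbert}.

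\medskip\noindent\textbf{Location of the Thresholds}

Let $G=\{\ba\mid\phi_\ba(j,p)\le1/2\}$ and $H=T\setminus G$. We show that $H$ is small. Define
$$\chi(u)=\E\,h_j(A_u)\qquad\text{and}\qquad\psi(u)=\E\,h_j(A_u\cup G).$$
By the Margulis-Russo formula,
$$\chi'(u)=\sum_{\ba\in T}\phi_\ba(j,u)\qquad\text{and}\qquad\psi'(u)=\sum_{\ba\in H}\Pr[\sep_\ba(A_u\cup G)\le j].$$
Both derivatives are nonincreasing, so $\chi$ and $\psi$ are concave. From the definitions of $G$ and $H$,
\begin{align*}
\psi(p)-\chi(p)&\le\sum_{\ba\in G}\phi_\ba(j,p)\le2V_0,\\
\chi(p+\gamma)-\chi(p)&\ge\gamma\sum_{\ba\in H}\phi_\ba(j,p+\gamma)\ge\gamma(|H|-2V_\gamma).
\end{align*}
Using $\psi\ge\chi$, the concavity of $\psi$, and~\eqref{eq:V},
$$\frac{\psi(p)-\psi(0)}p\ge\frac{\psi(p+\gamma)-\psi(p)}\gamma\ge|H|-2V_\gamma-\frac{2V_0}\gamma=|H|-O(\gamma N).$$
On the other hand, $\psi(p)\le R_jN$, and $\psi(0)=h_j(G)\ge R_j|G|$ by Lemma~\ref{lem:hilbert}. So $\psi(p)-\psi(0)\le R_j|H|$. Combining the two bounds gives $(p-R_j)|H|=O(\gamma N)$, and hence $|H|=O(\gamma N)$.

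Finally, $h_d(T)-h_d(A)$ is at most the number of points $\ba$ with $\sep_\ba(A)\le d$. Since $d\le j$ and $\pi\ge p$, its expectation is at most
$$\sum_{\ba\in T}\phi_\ba(d,\pi)\le\sum_{\ba\in T}\phi_\ba(j,p)\le|H|+2V_0=O(\gamma N).\qedhere$$
\end{proof}

\end{document}
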